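# Capacity of Parallel Gaussian Networks with a Common Helper and Weak Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ parallel Gaussian links corrupted by independent states of very large power. One helper knows all the states noncausally and none of the $K$ messages. Duan, Liang, Khisti and Shamai found the sum capacity when the total transmitter power exceeds the helper's power by at least the noise power. We treat weaker transmitters. We derive an outer bound on the throughputs of arbitrary groups of links. The bound is exact whenever certain explicit duty cycles can be realized by projections that sum to a multiple of the identity, and it is always within 1.15 bits per group. For helper SNR at least 5, this gives the sum capacity at every total power, provided that no transmitter holds too large a share of it. Capacity is achieved by signaling on the subspaces of a tight fusion frame. Although the network is scalar and memoryless, Gaussian codebooks with time sharing can be strictly suboptimal, whatever the helper does.

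## 1 Introduction

Dirty paper coding removes interference that is known to the encoder of the message [2, 3]. Much less is understood when the interference is known only to a helper. This mismatched setting has been studied for one receiver in [4–7].

Duan, Liang, Khisti and Shamai [1] introduced the network version, in which a helper of power $P_0$ serves $K$ receivers with independent states. As the state powers grow, they showed that the sum rate is at most $\frac12\log(1+P_0)$. They met this bound by serving one receiver at a time, provided that the total transmitter power $P_\Sigma$ is at least $P_0+1$. Dikshtein et al. [8] added Marton coding for two receivers and found boundary segments on which one individual rate is maximal. For smaller $P_\Sigma$, which is the natural case when the helper is a base station, the bounds of [1] can be arbitrarily far apart.

In this paper we study that regime. Our results are as follows.

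* We give an outer bound for every $K$, all powers and every grouping of the links. It is the capacity region when the optimal duty cycles are *balanced*, and it is within 1.15 bits per group otherwise (Theorem 1). With one group, the gap in the *sum* rate does not grow with $K$.
* We obtain the sum capacity in closed form for networks of many weak transmitters (Corollaries 1 and 2). Such a network reaches $\frac12\log(1+P_0)$ if and only if $P_\Sigma\ge1.544\ldots(1+1/P_0)\log^2(1+P_0)$.
* The optimal number of receivers to serve at once is a real number $m$. We realize it with projections $\Pi_k$ satisfying $\sum_k\Pi_k=mI$. For non-integer $m$ these cannot commute. Below the above threshold, we then prove that Gaussian inputs with commuting covariances do not achieve capacity (Theorem 2).

The converse rests on an entropy inequality for arbitrary inputs (Lemma 2). Its functional comes from the Z-interference channel, where Costa, Nair, Ng and Wang [9] conjectured Gaussian optimality under covariance constraints. Liu [10] disproved that conjecture. We show that Gaussians are extremal once power may be concentrated, as in Costa's noisebergs [11]. We combine this with noise enhancement in the spirit of [12] and with Bergmans' argument [13].

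Sums of projections equal to a scalar, or tight fusion frames, are well studied [14–16]. Non-diagonal covariances are known to help in interference channels with phases [17], but they do not enlarge the two-user Gaussian Han–Kobayashi region [18]. Here they attain the exact capacity of a real network with unit gains.

Section 2 describes the model. Section 3 presents the bounds and the capacity region, Section 4 treats the sum capacity, and Section 5 concludes. The longer proofs are in the appendices.

## 2 Channel Model

We use Model III of [1]. The outputs are
$$Y_0=X_0+N_0,\qquad Y_k=X_0+X_k+S_k+N_k,\quad k=1,\dots,K. \tag{1}$$
The noises $N_k\sim\mathcal N(0,1)$ and states $S_k\sim\mathcal N(0,Q_k)$ are independent and i.i.d. in time. Transmitter $k\ge1$ knows only its message $M_k$. The helper knows its own message $M_0$ and all state sequences. Input $k$ has power at most $P_k>0$, and receiver $k$ decodes $M_k$, of rate $R_k$, with vanishing average error probability.

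We call a rate tuple *achievable* if it is a limit of points of the capacity regions as $\min_kQ_k\to\infty$. Our inner bound holds along every such sequence of state powers.

Partition the links into groups $\mathcal G_1,\dots,\mathcal G_J$, with throughputs $T_j=\sum_{k\in\mathcal G_j}R_k$. One group gives the sum rate, and singletons give the individual rates. We assume
$$0<T_j<\sum_{k\in\mathcal G_j}\tfrac12\log(1+P_k).$$
Groups of rate zero can be deleted, and the right side is the throughput without interference.

Logarithms are natural. For random vectors, $\langle A,B\rangle=\mathbb E[A\cdot B]$ and $\|A\|^2=\langle A,A\rangle$.

## 3 Capacity Region for Group Throughputs

### 3.1 Burst Parameters

We describe the help given to link $k$ by a duty cycle $f\in(0,1]$ and a precision $g\ge0$. For a *level* $t\in[0,1]$, put
$$r_k(f,g)=\frac f2\log\Big(1+\frac{P_kg}{f(1+(1-t)g)}\Big),\qquad d(f,g)=\frac f2\log\big(1+(1-t)g\big).$$
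Link $k$ will receive rate $r_k$ and place a load $r_k+d$ on the helper. The least load of group $j$ is
$$\rho_j(t)=T_j+\min\Big\{\sum_{k\in\mathcal G_j}d(f_k,g_k):\ \sum_{k\in\mathcal G_j}r_k(f_k,g_k)\ge T_j\Big\}. \tag{2}$$

This minimization has an explicit solution. For $u\ge0$, let $\ell_u(\alpha)=u^{-1}\log(1+u\alpha)$, with $\ell_0(\alpha)=\alpha$, and define
$$\Gamma_u(\alpha)=-\log(1-\alpha)-\alpha-\ell_u(\alpha),\qquad 
\psi_u(b)=\max_{\alpha\ge0}\frac12\Big[\log\Big(1+\frac{b\alpha}{1+u\alpha}\Big)-\ell_u(\alpha)\Big].$$
The function $\Gamma_u$ is strictly convex on $[0,1)$, with $\Gamma_u(0)=0$ and $\Gamma_u'(0)=-1$. Let $\alpha_u$ be its positive zero, and let $b_u=(1+u\alpha_u)/(1-\alpha_u)$. Then $\alpha_u\le\alpha_0=0.7968\ldots$ and $b_0=4.9215\ldots$.

We have $\psi_u(b)=0$ for $b\le1$. For $b>1$, the maximizer is $\alpha=(b-1)/(b+u)$, and
$$\psi_u'(b)=\frac{\alpha}{2b},\qquad \psi_u(b)-b\psi_u'(b)=\tfrac12\Gamma_u(\alpha). \tag{3}$$
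Hence $\psi_u(b)/b$ has its unique maximum at $b_u$, and $\psi_u$ is concave on $[b_u,\infty)$. Its concave envelope
$$\Psi_u(b)=\max_{0<f\le1}f\psi_u(b/f)$$
is linear on $[0,b_u]$ and equals $\psi_u$ beyond $b_u$.

For a price $\epsilon>0$, set $u=(1-t)/\epsilon$. The substitution $g=\alpha/\epsilon$ gives
$$r_k(f,g)-\tfrac f2\ell_u(\epsilon g)\le\Psi_u(P_k/\epsilon). \tag{4}$$
The subtracted term is $d(f,g)/u$ if $t<1$, and $\epsilon fg/2$ if $t=1$. Equality holds exactly at
$$\beta_k=\max\{b_u,P_k/\epsilon\},\qquad f_k=\frac{P_k}{\epsilon\beta_k},\qquad g_k=\frac{\beta_k-1}{\epsilon(\beta_k+u)}, \tag{5}$$
and there $r_k+d=\frac{f_k}2\log\beta_k$.

The rate $r_k$ at (5) is continuous in $\epsilon$ and vanishes as $\epsilon\to\infty$. As $\epsilon\to0$, its lower limit is at least $\frac12\log(1+P_k)$, by comparison in (4) with $f=1$ and $g\uparrow1/t$. So some price makes $\sum_{k\in\mathcal G_j}r_k=T_j$. By (4), the point (5) at this price solves (2). For $t=1$, it is the solution with least $\sum f_kg_k$.

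We call these $f_k$ the *duty cycles at level $t$*, and write $G_j(t)=\sum_{k\in\mathcal G_j}f_kg_k$. All links of a group with $f_k<1$ have the same $\beta_k$ and $g_k$.

**Lemma 1.** *The function $\rho_j$ is upper semicontinuous on $[0,1]$, and*
$$\rho_j(t')\ge\rho_j(t)-\tfrac12G_j(t)(t'-t)-o(|t'-t|).$$

*Proof.* Increasing all $g_k$ slightly keeps a feasible point of (2) feasible at nearby levels. This gives semicontinuity.

For $t<1$, keep $u$ fixed. By (4),
$$\rho_j(t')-T_j\ge u\Big[T_j-\sum_k\Psi_u\Big(\frac{uP_k}{1-t'}\Big)\Big],$$
with equality at $t'=t$. By (3), the right side has derivative $-G_j(t)/2$ there.

For $t=1$, let $(f_k,g_k)$ be feasible at $t'$. Then $\tilde g_k=g_k/(1+(1-t')g_k)$ is feasible at level 1, and $d(f_k,g_k)\ge\frac12(1-t')f_k\tilde g_k$. ∎

### 3.2 Outer Bound

The following inequality shows that $\Psi_u$ also bounds non-Gaussian inputs, in every dimension.

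**Lemma 2.** *Let $V,X,Z\in\mathbb R^n$ be independent with finite second moments. Suppose that $h(V)>-\infty$, $Z\sim\mathcal N(0,\nu I)$ and $\|X\|^2\le nP$. For every $u>0$,*
$$h(V+Z+X)-h(V+Z)-\frac1u\big[h(V+Z)-h(V)\big]\le n\Psi_u(uP/\nu).$$

*Proof.* See Appendix A. ∎

Given $\mathbf t\in[0,1]^J$, number the groups so that $t_1\le\dots\le t_J$, and define
$$z_0=0,\qquad z_j+t_j=(z_{j-1}+t_j)e^{2\rho_j(t_j)},\qquad z(\mathbf t)=z_J. \tag{6}$$
The order among equal levels is immaterial. This is the power that a degraded broadcast channel with noise variances $t_j$ needs to carry the rates $\rho_j(t_j)$.

**Proposition 1.** *If $(R_0,T_1,\dots,T_J)$ is achievable, then for every $\mathbf t\in(0,1]^J$,*
$$R_0\le\frac12\log\frac{1+P_0}{1+z(\mathbf t)}.$$

*Proof.* See Appendix B. ∎

Taking all $t_j=1$ gives the sum-rate bound of [1]. A lower level weakens the broadcast bound, but charges the helper for the precision that weak transmitters require.

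### 3.3 Inner Bound

We code over blocks of $L$ symbols. Link $k$ uses the range of an orthogonal projection $\Pi_k$ on $\mathbb R^L$, of rank $f_kL$. The links are arranged in *layers*. Each layer has a level $t\in(0,1]$ and a power interval $[z,z^+]$. These intervals are consecutive and cover $[0,p]$.

**Proposition 2.** *Let $R_0\le\frac12\log\frac{1+P_0}{1+p}$, and let $g_k>0$ and $0<R_k\le r_k(f_k,g_k)$ for all $k$. The rate tuple is achievable if every layer $\mathcal L$, and every $A\subseteq\mathcal L$, satisfy*
$$\sum_{k\in\mathcal L}g_k\Pi_k\preceq\Big(\frac1{t+z}-\frac1{t+z^+}\Big)I, \tag{7}$$
$$\sum_{k\in A}\big(R_k+d(f_k,g_k)\big)\le\frac1{2L}\log\det\Big(I+(t+z^+)\sum_{k\in A}g_k\Pi_k\Big). \tag{8}$$
*Here $r_k$ and $d$ are evaluated at the level of the layer of $k$.*

*Proof.* See Appendix C. ∎

The scheme combines single-bin dirty paper coding [1] with Marton coding [8]. It uses the helper's power fully when (7) holds with equality. This leads to the following notion.

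For the duty cycles of a group, let $\mathcal B=\{k:f_k<1\}$ and $m=\sum_{k\in\mathcal B}f_k$. We call them **balanced** if $\mathcal B$ is empty, or if $(f_k)_{k\in\mathcal B}$ is a limit of vectors $(\operatorname{rank}\Pi_k/L)_{k\in\mathcal B}$ for which $\sum_{k\in\mathcal B}\Pi_k$ is a multiple of $I$. In the second case $m\ge1$.

**Lemma 3.** *Each of the following conditions implies balance:*

1. *$m$ is an integer;*
2. *$\sum_{k\in\mathcal B}\min\{f_k,1-f_k\}>2$;*
3. *$\max_{k\in\mathcal B}f_k<(m-1)/(m+1)$;*
4. *the $f_k$, $k\in\mathcal B$, have a common value $f$, and $|\mathcal B|f(1-f)>1$.*

*Proof.* See Appendix D. ∎

Time sharing gives only case 1. The simplest other frame consists of three lines at $60^\circ$ in the plane, for which $m=3/2$. Case 4 corresponds to the interval of scalars found in [14].

### 3.4 Capacity Region

By Lemma 1, $z(\mathbf t)$ attains a maximum $z^*$ on $[0,1]^J$. Let $\mathbf t^*$ be a maximizer.

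**Theorem 1.** *Consider the inequality*
$$R_0\le\frac12\log\frac{1+P_0}{1+z^*}. \tag{9}$$

*(a) Every achievable $(R_0,T_1,\dots,T_J)$ satisfies (9).*

*(b) If the duty cycles of each group $j$ at level $t_j^*$ are balanced, then $(R_0,T_1,\dots,T_J)$ is achievable if and only if (9) holds.*

*(c) Whenever (9) holds, the tuple becomes achievable after reducing each $T_j$ by at most 1.15 bits.*

*Proof.* See Appendix E. ∎

The optimality conditions for $\mathbf t^*$ turn out to be scalar versions of (7) and (8). Balance converts them into the matrix versions.

## 4 Sum Capacity

We now take one group and $R_0=0$, and write $P_\Sigma=\sum_{k\ge1}P_k$. The trade-off with $R_0$ follows by replacing $P_0$ with $(1+P_0)e^{-2R_0}-1$.

### 4.1 Closed Form

**Corollary 1.** *Let $u\ge0$ and $m\ge1$. Write $\alpha=\alpha_u$, $b=b_u$ and $\vartheta=1-b^{-m}$, and suppose that*
$$P_0=\frac{\vartheta(b^m-1)}{\vartheta+mu\alpha},\qquad P_\Sigma=\frac{m^2\alpha b}{\vartheta+mu\alpha}. \tag{10}$$
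*If the numbers $f_k=mP_k/P_\Sigma$ are less than 1 and balanced, then*
$$C_{\rm sum}=\frac m2\log\frac1{1-\alpha}. \tag{11}$$

*Proof.* Take $\epsilon=m\alpha/(\vartheta+mu\alpha)$ and $t=1-u\epsilon$. Then (5) gives these $f_k$, with $g_k=\alpha/\epsilon$ and total rate (11). Moreover,
$$z(t)=t(b^m-1)=P_0,\qquad G(t)=\frac1t-\frac1{t+P_0}.$$
Since $\rho(t)$ increases strictly with the throughput, Proposition 1 excludes larger rates. The two identities give conditions (20) of Appendix E, so Steps 2 and 3 there prove achievability. ∎

The next result shows that (10) covers every total power up to the threshold
$$P^\circ=\frac{b_0}{4\alpha_0}\Big(1+\frac1{P_0}\Big)\log^2(1+P_0),\qquad \frac{b_0}{4\alpha_0}=1.544\ldots.$$

**Corollary 2.** *Let $P_0\ge5$. If $P_\Sigma<P^\circ$, then (10) has a solution with $u>0$ and $m>1$. If $P_\Sigma\ge P^\circ$, take $u=0$ and $m=\log(1+P_0)/\log b_0$. In both cases, (11) is the sum capacity whenever*
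$$\max_k\frac{P_k}{P_\Sigma}<\frac{m-1}{m(m+1)}.$$
*For $P_\Sigma\ge P^\circ$ it equals $\frac12\log(1+P_0)$. No network with $P_\Sigma<P^\circ$ achieves that value.*

*Proof.* The first equation of (10) reads
$$\frac1{P_0}=\frac1{b^m-1}+u\alpha\,\frac{mb^m}{(b^m-1)^2},$$
whose right side decreases strictly from $\infty$ to 0 in $m$. At $m=1$ it corresponds to helper power $(b-1)^2/((1-\alpha)b^2-1)\le1/(1-\alpha)<5$. So it defines a continuous function $m(u)>1$.

At $u=0$, the second equation gives $P_\Sigma=P^\circ$, because $\log b_0=2\alpha_0$. As $u\to\infty$, we have $\alpha\to0$ and $b\sim u\alpha\to\infty$. Hence $m<2$ eventually, and $P_\Sigma\le mb/u\to0$. Every value in $(0,P^\circ]$ therefore occurs. Apply Corollary 1 and Lemma 3(3), scaling the powers down if $P_\Sigma>P^\circ$.

Finally, suppose that $T=\frac12\log(1+P_0)$ is achievable. By enlarging the powers arbitrarily little, we may assume $T<\sum_k\frac12\log(1+P_k)$. Then $t=1$ maximizes $z(t)$, and (21) below gives $G(1)\le P_0/(1+P_0)$. By (4),
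$$T\le\frac{\epsilon G(1)}2+\frac{\alpha_0P_\Sigma}{2b_0\epsilon}\quad\text{for all }\epsilon>0.$$
Optimizing $\epsilon$ gives $P_\Sigma\ge P^\circ$. ∎

For example, let $P_0=1000$ and let $K\ge6$ transmitters have equal powers. Then $m\approx4.34$, and Lemma 3(4) applies. The sum rate $\frac12\log1001$ is achievable exactly when $P_\Sigma\ge P^\circ\approx73.8$. The sufficient condition of [1] is $P_\Sigma\ge1001$.

### 4.2 Suboptimality of Time Sharing

**Theorem 2.** *In Corollary 1, suppose that $u>0$ and that $m$ is not an integer. There is $\eta>0$ such that the following holds for all sufficiently large state powers and every $n$. If $X_1^n,\dots,X_K^n$ are Gaussian with commuting covariance matrices and meet the power constraints in expectation, then for every helper strategy,*
$$\frac1n\sum_kI(X_k^n;Y_k^n)\le C_{\rm sum}-\eta.$$

*Proof.* See Appendix F. ∎

This covers Gaussian random codebooks with any time-sharing or power-control schedule. The helper may use any strategy that does not depend on those codebooks, including lattice strategies.

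## 5 Conclusion

We characterized the capacity of the common-helper network of [1] for balanced groups of links, including the sum capacity of large networks at every total power when $P_0\ge5$. Capacity is reached by helping several receivers at once on overlapping subspaces.

The characterization is not complete. For unbalanced groups, such as a single link with duty cycle below one, we obtain only Theorem 1(c). Finite state powers are not treated. Theorem 2 also leaves open whether non-Gaussian scalar signaling could replace the frames.

## Appendix A: Proof of Lemma 2

By scaling, take $\nu=1$. Put
$$W=V+Z,\quad Y=W+X,\quad \mathcal I=h(Y)-h(W),\quad \Delta=h(W)-h(V)\ge0.$$
The function $\Psi_u$ is the infimum of its tangent lines. By (3), it suffices to show that for $\alpha\in[\alpha_u,1)$,
$$F_u:=\mathcal I-\frac\Delta u-\frac\kappa2\|X\|^2\le\frac n2\Gamma_u(\alpha),\qquad \kappa=\frac{u\alpha(1-\alpha)}{1+u\alpha}. \tag{12}$$

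**Step 1: a path of inequalities.** Fix $\gamma\ge0$, and let $\alpha=\alpha(u)$ be the positive root of $\Gamma_u(\alpha)=\gamma$. Write $\lambda=1+u\alpha$ and $w=1+u$. At this root $\partial_\alpha\Gamma_u=\alpha/(1-\alpha)-1/\lambda>0$, which is equivalent to $\lambda^2>w$.

Since $\partial_\alpha\log\kappa=-\partial_\alpha\Gamma_u/\alpha$, implicit differentiation gives $d\kappa/du=\kappa\log\lambda/(u(\lambda-1))$. Thus, for fixed $V$ and $X$, along the path,
$$u^2\,\partial_uF_u=\Delta-\frac{\log\lambda}{2(\lambda-1)}\,u\kappa\|X\|^2. \tag{13}$$

Let $F^*(u)$ be the supremum of $F_u$ over $V$ and $X$. Since $\mathcal I\le\frac n2\log(1+\|X\|^2/n)$, we have $F^*(u)\le\frac n2(\kappa-1-\log\kappa)$. As $u\to\infty$, we have $\lambda\to\infty$ and $-\log(1-\alpha)-\alpha\to\gamma$, so this bound tends to $n\gamma/2$. It therefore suffices to prove that $F^*$ is nondecreasing.

**Step 2: a maximizer.** Suppose that $F^*(u_0)>F^*(u_1)$ with $u_0<u_1$. Choose $\eta>0$ with $F^*(u_0)+\eta u_0>F^*(u_1)+\eta u_1$. For $\delta>0$, maximize
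$$F_u+\eta u-\tfrac\delta2\|V\|^2$$
over $u\in[u_0,u_1]$ and the laws of $V$ and $X$.

A maximizing sequence has bounded second moments, and hence a weakly convergent subsequence. Along it, the densities of $W$ and $Y$ are uniformly bounded and converge pointwise, so their entropies converge [19]. The entropy $h(V)$ is upper semicontinuous: up to a constant, it is $\mathbb E|V|$ minus the relative entropy to the density proportional to $e^{-|v|}$. So the maximum $M(\delta)$ is attained, and the maximizing $X$ has mean zero.

As $\delta\downarrow0$, $M(\delta)$ increases to a finite limit, and $M(\delta/2)\ge M(\delta)+\delta\|V\|^2/4$. Hence
$$\omega:=u\delta\|V\|^2\to0.$$
For small $\delta$ the maximizer has $u<u_1$, so $\partial_uF_u\le-\eta$. We contradict this by showing that (13) is at least $-O(\omega)$.

**Step 3: first-order conditions.** Let $\varphi_W=-\log p_W$ and $\varphi_Y=-\log p_Y$. These are smooth, and their gradients satisfy $|\nabla\varphi_W(y)|\le3|y|+4\mathbb E|V|$ and $|\nabla\varphi_Y(y)|\le3|y|+4\mathbb E|V+X|$ [20, Prop. 2]. Put
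$$s_W=\nabla\varphi_W(W)=\mathbb E[Z|W],\qquad s_Y=\nabla\varphi_Y(Y)=\mathbb E[Z|Y],\qquad \phi=ws_W-us_Y.$$

Let $Y_\sigma=W+\sigma X$, with negative log-density $\varphi_\sigma$. The difference $h(Y_\sigma)-h(Y)$ lies between $\mathbb E[\varphi_\sigma(Y_\sigma)-\varphi_\sigma(Y)]$ and $\mathbb E[\varphi_Y(Y_\sigma)-\varphi_Y(Y)]$. By dominated convergence, its derivative at $\sigma=1$ is $\langle s_Y,X\rangle$. Optimality gives
$$\langle s_Y,X\rangle=\kappa\|X\|^2. \tag{14}$$

The density $p_V$ is positive almost everywhere. Otherwise, mix in mass $\tau$ uniformly on a bounded set of positive measure where it vanishes. This raises $h(V)$ by $\tau\log(1/\tau)+O(\tau)$. It lowers $h(Y)$ by at most $O(\tau)$, by concavity, and raises $h(W)$ by at most $O(\tau)$, by cross entropy against $p_W$.

Perturbing $p_V$ by bounded multiplicative factors now gives
$$-\log p_V(v)=\mathbb E[w\varphi_W(W)-u\varphi_Y(Y)\mid V=v]+\tfrac{u\delta}2|v|^2+\text{const}.$$
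The gradient of this function is $\zeta(v)+u\delta v$, where $\zeta(v)=\mathbb E[\phi\mid V=v]$. Both $\zeta$ and $\operatorname{div}\zeta(v)=\mathbb E[\phi\cdot Z\mid V=v]$ grow at most linearly. Write $C=\langle\phi,Z\rangle$. Integration by parts against $v$ and against $\zeta$ yields
$$\langle\zeta,V\rangle=n-\omega,\qquad \|\zeta\|^2=C-u\delta(n-\omega)\le C \tag{15}$$
for small $\delta$.

Also $\langle s_W,W\rangle=\langle s_Y,Y\rangle=n$, so $\langle\phi,V\rangle=n-C+u\langle s_Y,X\rangle$. With $c=u\kappa$, (14) and (15) give
$$C=c\|X\|^2+\omega. \tag{16}$$

**Step 4: two projections.** We have $\langle s_W,s_Y\rangle=\|s_Y\|^2$. Therefore
$$C=w\|s_W\|^2-u\|s_Y\|^2=\langle\phi,s_W\rangle,\qquad \|\phi\|^2=(w+1)C-w\|s_W\|^2.$$
Let $\bar\phi=\mathbb E[\phi|W]$ and $\Sigma=\|\bar\phi\|^2$. Functions of $W$ are orthogonal to $X$, and $\langle\phi,X\rangle=-c\|X\|^2$. Bessel's inequality, used as in [21], and (16) give
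$$\Sigma\le(w+1)C-w\|s_W\|^2-c(C-\omega).$$
Next, $\|s_W-\bar\phi/\lambda\|^2\ge0$ gives $\|s_W\|^2\ge2C/\lambda-\Sigma/\lambda^2$. Since $w+1-c=\lambda+w/\lambda$, these combine to
$$(1-w/\lambda^2)(\Sigma-\lambda C)\le c\,\omega.$$
Because $\lambda^2>w$ uniformly on $[u_0,u_1]$, we obtain $\Sigma\le\lambda C+O(\omega)$.

Finally, realize $Z=B_1$ for a Brownian motion $B$. Put $V_s=V+B_s$ and $\phi_s=\mathbb E[\bar\phi\mid V_s]=\mathbb E[\bar\phi\mid V,B_s]$. Expanding $\bar\phi$ in Hermite polynomials of $Z$, given $V$, shows that
$$\|\phi_s\|^2\le(1-s)\|\zeta\|^2+s\Sigma\le(1+s(\lambda-1))C+O(\omega).$$
The negative score of $V_s$ is $\mathbb E[B_s/s\mid V_s]$. Its inner product with $\phi_s$ is $\langle B_s/s,\bar\phi\rangle=\langle Z,\bar\phi\rangle=C$. Hence the Fisher information of $V_s$ is at least $2\theta C-\theta^2\|\phi_s\|^2$ for every $\theta$.

Take $\theta=1/(1+s(\lambda-1))$. De Bruijn's identity gives
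$$\Delta\ge\frac12\int_0^1\frac{C\,ds}{1+s(\lambda-1)}-O(\omega)=\frac{\log\lambda}{2(\lambda-1)}\,C-O(\omega).$$
By (16), the right side of (13) is at least $-O(\omega)$. This is the required contradiction. ∎

## Appendix B: Proof of Proposition 1

All variables have length $n$. The term $o(1)$ vanishes as $n\to\infty$ and then $\min_kQ_k\to\infty$.

Only the marginal channels matter. So for $k\in\mathcal G_j$ we may write $N_k=Z_j+Z_k'$, with independent summands of variances $t_j$ and $1-t_j$. Put
$$E_j=X_0+Z_j,\qquad V_k=S_k+E_j,\qquad W_k=V_k+Z_k'.$$
Let $I_k=I(X_k;Y_k)=h(Y_k)-h(W_k)$ and $\Delta_k=h(W_k)-h(V_k)$. Fano's inequality gives $\sum_{k\in\mathcal G_j}I_k\ge n(T_j-o(1))$.

If $t_j<1$, apply Lemma 2 with $\nu=1-t_j$ and the value of $u$ that solves (2). Equality in (4) then gives
$$\sum_{k\in\mathcal G_j}(I_k+\Delta_k)\ge(1+u)\sum_{k\in\mathcal G_j}I_k-un\sum_{k\in\mathcal G_j}\Psi_u(P_k/\epsilon)\ge n(\rho_j(t_j)-o(1)). \tag{17}$$
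For $t_j=1$, the bound $n(\rho_j-o(1))$ is Fano's inequality itself.

The power of $Y_k$ is at most $(\sqrt{Q_k}+\sqrt{P_0})^2+P_k+1$. Hence $I_k+\Delta_k\le h(S_k)-h(V_k)+n\,o(1)$.

Let $\Theta_j$ consist of $M_0$ and the states of groups $j+1,\dots,J$. Independence of the states gives
$$\sum_{k\in\mathcal G_j}h(S_k)+h(E_j|\Theta_{j-1})=h(V_{\mathcal G_j},E_j|\Theta_j)\le\sum_{k\in\mathcal G_j}h(V_k)+h(E_j|\Theta_j).$$
Consequently,
$$\sum_{k\in\mathcal G_j}(I_k+\Delta_k)\le h(E_j|\Theta_j)-h(E_j|\Theta_{j-1})+n\,o(1). \tag{18}$$

Start from $h(E_1|\Theta_0)\ge\frac n2\log2\pi et_1$. Use (17) and (18) within each group, and the conditional entropy power inequality to pass from noise $t_j$ to noise $t_{j+1}$. Induction gives
$$h(E_j|\Theta_j)\ge\tfrac n2\log2\pi e(z_j+t_j)-n\,o(1).$$
One more application gives $h(Y_0|M_0)\ge\frac n2\log2\pi e(z_J+1)-n\,o(1)$. Since $h(Y_0)\le\frac n2\log2\pi e(1+P_0)$, Fano's inequality for $M_0$ completes the proof. ∎

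## Appendix C: Proof of Proposition 2

**Input distribution.** All vectors lie in $\mathbb R^L$. Let $X_k\sim\mathcal N(0,(P_k/f_k)\Pi_k)$, and let $X'\sim\mathcal N(0,(P_0-p)I)$ carry $M_0$. Independently for each layer $\mathcal L$, draw
$$E\sim\mathcal N(0,(t+z^+)I),\qquad \xi_k\sim\mathcal N(0,\Pi_k/g_k),\qquad B_k=\Pi_kE+\xi_k\quad(k\in\mathcal L).$$
The signal of the layer is $X_{\mathcal L}=\mathbb E[E\mid B_k,k\in\mathcal L]$, and $X_0=X'+\sum_{\mathcal L}X_{\mathcal L}$.

By (7), the error $\tilde Z=E-X_{\mathcal L}$ has covariance at least $(t+z)I$. Hence $X_{\mathcal L}$ has covariance at most $(z^+-z)I$. Also, $B_k-\Pi_kX_{\mathcal L}=\xi_k+\Pi_k\tilde Z$ is independent of $\tilde Z$, so its covariance is at most $(1/g_k-t-z)\Pi_k$.

Let $X^{\uparrow}$ be $X'$ plus the signals of the higher layers, and set
$$U_k=\Pi_k(S_k+X^{\uparrow})+B_k.$$
The lower layers contribute covariance at most $zI$. So $\Pi_kY_k-U_k-X_k$ is independent of $X_k$ and has covariance at most $(1/g_k+1-t)\Pi_k$. Taking entropies in the range of $\Pi_k$, we obtain
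$$I(X_k;Y_k|U_k)\ge Lr_k,\qquad I(U_k,X_k;Y_k)\ge h(U_k)-\tfrac{f_kL}2\log2\pi e\big(\tfrac1{g_k}+1-t\big)-o(1).$$
The second bound uses $h(\Pi_kY_k)-h(U_k)\to0$ as $Q_k\to\infty$.

For a set $A$ of links, let $D_A=\sum_{k\in A}h(U_k)-h(U_A|S,X')$. Conditioning on higher layers gives $h(U_A|S,X')\ge\sum_{\mathcal L}h(B_{A\cap\mathcal L})$. For $A\subseteq\mathcal L$,
$$h(B_A)=\sum_{k\in A}\frac{f_kL}2\log\frac{2\pi e}{g_k}+\frac12\log\det\Big(I+(t+z^+)\sum_{k\in A}g_k\Pi_k\Big).$$
Reduce the rates slightly and take the state powers large. Then (8) allows us to choose $\tilde R_k$ such that, for all $k$ and all nonempty $A$,
$$LR_k<I(X_k;Y_k|U_k),\qquad LR_k+\tilde R_k<I(U_k,X_k;Y_k),\qquad \sum_{k\in A}\tilde R_k>D_A. \tag{19}$$

**Encoding.** Generate independent i.i.d. codebooks over $n$ blocks for $X'$ and each $X_k$. Also generate $e^{n\tilde R_k}$ codewords $U_k^n(i)$ for each $k$. For an index tuple $\mathbf i$, put
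$$\Lambda_A(\mathbf i)=\frac{p(U_A^n(\mathbf i)\mid S^n,X'^n)}{\prod_{k\in A}p(U_k^n(i_k))},$$
and write $\Lambda(\mathbf i)$ when $A$ contains all links. Using a likelihood encoder [22], the helper selects $\mathbf i$ with probability proportional to $\Lambda(\mathbf i)$. It then draws $X_0^n$ from its conditional law.

Compare this with an ideal experiment. In it, $\mathbf i$ is uniform, the selected codewords have the intended joint law with $(S^n,X'^n)$, and all other codewords are independent. Its density relative to the actual experiment is the average $\bar\Lambda$ of $\Lambda(\mathbf i)$ over all tuples.

Fix a small $\delta>0$, and discard from this average the tuples with $\Lambda_A(\mathbf i)>e^{n(D_A+\delta)}$ for some $A$. By the law of large numbers, the truncated average has mean tending to 1. In its second moment, a pair of tuples agreeing nowhere contributes at most 1. A pair agreeing exactly on $A\ne\emptyset$ contributes at most $e^{n(D_A+\delta)}$, and such pairs form a fraction at most $e^{-n\sum_A\tilde R_k}$. By (19), $\bar\Lambda\to1$ in $L^1$. The two experiments are therefore asymptotically equal in total variation.

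**Decoding.** In the ideal experiment, receiver $k$ searches for a jointly typical pair $(U_k^n,X_k^n)$. The first two conditions in (19) make its message error vanish. Receiver 0 treats the layers as noise and achieves $\frac12\log\frac{1+P_0}{1+p}$. After an arbitrarily small back-off, the power constraints hold with probability tending to 1, and an encoder sends zero when they fail. Fixing the codebooks and the helper's randomness gives a deterministic code. ∎

## Appendix D: Proof of Lemma 3

All sums are over $\mathcal B$. By approximation, assume that each $f_kL$ is an integer. In case 1, lay intervals of lengths $f_kL$ consecutively around a circle of $L$ time slots. Each slot is covered $m$ times.

For the other cases, we use the stability method of Kempf and Ness; see [16]. We first find subspaces $E_k$ of dimension $f_kL$ such that
$$\sum_k\dim(F\cap E_k)<m\dim F\quad\text{whenever }0<\dim F<L. \tag{$*$}$$

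Given $F$, write $q=\dim F$, $\sigma=q/L$ and $\dim(F\cap E_k)=x_kq$. Define $y_k\in[0,1]$ by $f_k=\sigma x_k+(1-\sigma)y_k$. For fixed $F$, the subspaces $E_k$ with this intersection dimension form a submanifold of codimension $q(L-q)x_k(1-y_k)$. The choice of $F$ has $q(L-q)$ parameters. Thus, for almost every family $(E_k)$, every $F$ satisfies $\sum x_k(1-y_k)\le1$.

Suppose that $F$ violates $(*)$. Then $\sum x_k\ge m\ge\sum y_k$, so also $\sum y_k(1-x_k)\le1$. Hence $s_k=x_k(1-y_k)+y_k(1-x_k)$ satisfies $\sum s_k\le2$. Since $f_k$ lies between $x_k$ and $y_k$, each case gives a contradiction.

* *Case 2.* The bilinear function $s_k$ is at least $\min\{f_k,1-f_k\}$, as one checks at the corners of $[0,f_k]\times[f_k,1]$.
* *Case 3.* We have $f_k-x_ky_k=\sigma x_k(1-y_k)+(1-\sigma)y_k(1-x_k)$ and $x_ky_k\le s_kf_k/(1-f_k)$. Summing gives $m\le(1+f_{\max})/(1-f_{\max})$.
* *Case 4.* We have $x_k(1-y_k)\ge f(1-f)+\big(f\sigma+(1-f)(1-\sigma)\big)(x_k-y_k)$. Summing gives $|\mathcal B|f(1-f)\le1$.

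This proves $(*)$.

Let the columns of $A_k$ be a basis of $E_k$. Minimize $\Xi(H)=\sum_k\log\det(A_k^{\mathsf T}HA_k)$ over positive definite $H$ with $\det H=1$.

To see that the minimum exists, take an unbounded sequence of such $H$, with eigenvalues $e^{v_1}\le\dots\le e^{v_L}$ and convergent eigenbases. Let $F_q$ be the span of the first $q$ limiting eigenvectors. In the Cauchy–Binet expansion for $A_k$, keep the minor indexed by the jumps of $q\mapsto\dim(F_q\cap E_k)$. Its limit is nonzero. Summation by parts and $(*)$ give
$$\Xi(H)\ge\sum_{q<L}(v_{q+1}-v_q)\Big(mq-\sum_k\dim(F_q\cap E_k)\Big)-O(1)\to\infty.$$

At a minimizer, $\sum_kA_k(A_k^{\mathsf T}HA_k)^{-1}A_k^{\mathsf T}=mH^{-1}$. This says that the projections onto the subspaces $H^{1/2}E_k$ sum to $mI$. ∎

## Appendix E: Proof of Theorem 1

No $t_j^*$ is zero, since raising the zero levels slightly would strictly increase (6). So part (a) follows from Proposition 1.

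**Step 1: optimality conditions.** Groups with the same level $t$ form a layer $\mathcal J$, with the power interval $[z,z^+]$ given by (6). Put $\tau=t+z^+$. For $A\subseteq\mathcal J$, let $\rho_A$ and $G_A$ be the sums of $\rho_j$ and $G_j$ over $A$. We show that we may assume
$$G_{\mathcal J}=\frac1{t+z}-\frac1\tau,\qquad e^{2\rho_A}\le1+\tau G_A\quad(A\subseteq\mathcal J). \tag{20}$$

Lower the levels in $A$ by $\delta$. The power after these groups becomes $(z+t-\delta)e^{2\rho_A(t-\delta)}-t+\delta$. It cannot exceed its value at $\delta=0$, because the later steps of (6) are strictly increasing. Lemma 1 gives
$$(t+z)G_A\le1-e^{-2\rho_A}. \tag{21}$$

If $t<1$, we may also raise the levels in $A$ by $\delta$. The top of the layer becomes
$$\big((z+t)e^{2\rho_{\mathcal J\setminus A}}+\delta\big)e^{2\rho_A(t+\delta)}-t-\delta\ \ge\ z^++\delta\big(e^{2\rho_A}-1-\tau G_A\big)-o(\delta).$$
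This gives the inequality in (20). For $A=\mathcal J$, it combines with (21) to give the equality.

If $t=1$, increase each $G_j$ in turn as far as (21) permits, by scaling all $g_k$ in that group. This leaves $d=0$ and only increases $r_k$. The right side of (21) is submodular, so unions of tight sets are tight, and $\mathcal J$ ends up tight. Applying (21) to $\mathcal J\setminus A$ gives (20).

**Step 2: parts of groups.** Assume balance, and give each link the rate it has at (5). Divide each group into *units*: every link with $f_k=1$ is a unit, and so is the set $\mathcal B$. For a unit $a$, put
$$\rho_a=\sum_{k\in a}\tfrac{f_k}2\log\beta_k,\qquad G_a=\sum_{k\in a}f_kg_k.$$
With $\theta=\epsilon(b_u+u)/b_u$, every unit of the group satisfies
$$1-e^{-2\rho_a}\le\theta G_a\le e^{2\rho_a}-1. \tag{22}$$
For a single link, this is $(\beta_k+u)/\beta_k\le(b_u+u)/b_u\le\beta_k+u$. For $\mathcal B$, it is $1-b_u^{-m}\le m(1-1/b_u)\le b_u^m-1$, where only the first inequality needs $m\ge1$. If the $g_k$ were scaled in Step 1, divide $\theta$ by the same factor. By sub- and superadditivity, (22) extends to unions of units of the group.

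Let $\Omega(A)=1+\tau G_A-e^{2\rho_A}$ for a union $A$ of units in the layer. Suppose that $A$ contains a part $A_1$ of some group and omits the rest, $A_2$. By (22):

* if $\theta e^{2\rho_A}\le\tau$, then $\Omega(A)\ge\Omega(A\setminus A_1)$;
* otherwise, $\Omega(A)\ge\Omega(A\cup A_2)$.

Doing this for each group leads to a union of whole groups. So $\Omega(A)\ge0$ by (20).

**Step 3: frames.** First suppose that each set $\mathcal B_j$ has an exact frame. Place these frames on separate tensor factors of $\mathbb R^L$, and take $\Pi_k=I$ when $f_k=1$. Then (7) follows from (20).

Given a set $A$ of links in the layer, let $H_j=m_j^{-1}\sum_{k\in A\cap\mathcal B_j}\Pi_k$. These matrices commute and have eigenvalues in $[0,1]$. Let $A_0$ be the set of links in $A$ with $f_k=1$. The function
$$(h_j)\mapsto\log\Big(1+\tau G_{A_0}+\tau\sum_jG_{\mathcal B_j}h_j\Big)-2\rho_{A_0}-2\sum_j\rho_{\mathcal B_j}h_j$$
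is concave, and Step 2 shows that it is nonnegative at the vertices of the unit cube. Averaging it over the joint eigenvalues of the $H_j$ gives (8).

If the duty cycles are only limits of frames, these conditions hold with vanishing errors. Arbitrarily small reductions of the $g_k$ and $R_k$ absorb them. Proposition 2 with $p=z^*$ proves (b).

**Step 4: unbalanced groups.** Multiply the duty cycles and rates in $\mathcal B$ by $\lfloor m\rfloor/m$, deleting those links if $m<1$. The result is balanced by Lemma 3(1).

In Step 2, regard the unused mass $m-\lfloor m\rfloor$ as an extra unit that the initial set $A$ never contains. Only the right inequality of (22) is needed for this unit, and it holds for every mass. So Step 3 still applies. The group loses less than $-\frac12\log(1-\alpha_0)$ nats, which is below 1.15 bits. This proves (c). ∎

## Appendix F: Proof of Theorem 2

Rotate the time coordinates so that $X_k^n$ has diagonal covariance $(q_{ki})_{i\le n}$. Let $p_i$ be the helper's power in coordinate $i$. Repeat Appendix B with one group and a level $t_i\in(0,1)$ for each coordinate. Then (18) gives
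$$\sum_k(I_k+\Delta_k)\le\sum_i\tfrac12\log(1+p_i/t_i)+n\,o(1).$$

Let $\lambda_{ki}$ be the $i$th diagonal entry of the Fisher information matrix of $W_k$. By Stam's inequality in direction $i$, adding Gaussian noise with diagonal covariance increases the reciprocal of such an entry by at least the added variance. De Bruijn's identity therefore gives
$$I_k\le\tfrac12\sum_i\log(1+q_{ki}\lambda_{ki}),\qquad \Delta_k\ge-\tfrac12\sum_i\log\big(1-(1-t_i)\lambda_{ki}\big).$$
By the definition of $\psi_u$, it follows that
$$(1+u)\sum_kI_k\le\sum_iH(t_i;p_i,\mathbf q_i)+n\,o(1),$$
where
$$H(s;p,\mathbf q)=\tfrac12\log\Big(1+\frac ps\Big)+u\sum_k\psi_u\Big(\frac{uq_k}{1-s}\Big).$$

Take $t$ and $\epsilon$ from the proof of Corollary 1. Then $H(t;p,\mathbf q)$ is at most the increasing affine function
$$\mathcal A(p,\mathbf q)=\tfrac12\log\Big(1+\frac{P_0}t\Big)+\frac{p-P_0}{2(P_0+t)}+\frac{u\alpha}{2\epsilon b}\sum_kq_k.$$
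Equality holds only if $p=P_0$ and every $q_k\in\{0,\epsilon b\}$. At such a point, with $j$ nonzero entries, (3) gives
$$\partial_sH\big|_{s=t}=\frac{(j-m)\alpha}{2\epsilon}\ne0,$$
because $m$ is not an integer.

Hence $\inf_sH-\mathcal A$ is negative on all of $[0,\infty)^{K+1}$. It is upper semicontinuous and tends to $-\infty$ at infinity, so it is bounded above by a negative constant.

Choose each $t_i$ nearly optimally and average over $i$. Since $\Gamma_u(\alpha)=0$,
$$\mathcal A(P_0,P_1,\dots,P_K)=\tfrac m2(\log b+u\alpha)=(1+u)C_{\rm sum},$$
which proves the theorem. ∎
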